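\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\A}{\mathcal{A}}

\begin{document}

\title[Strong modifications via integral curves]{Strong modifications of stochastic flows via integral curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Raimond and Riabov found conditions under which a stochastic flow of measurable mappings has a strong measurable continuous modification. We give a short proof of their theorem, under a weaker hypothesis, by showing that the trajectories solve an initial value problem for which uniqueness is automatic. We also give a short proof of their criterion for flows on metric graphs.
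\end{abstract}

\tableofcontents

\section{Introduction}

This note concerns the removal of exceptional sets from the flow property of a stochastic flow in a locally compact separable metric space $(M,\rho)$. The setting is that of Le Jan and Raimond \cite{LR}. We are given Feller transition functions $\sP^{(n)}$ on $M^n$, $n\in\N$, with the following properties.
\begin{enumerate}[(TF~1)]
\item The projection of $\sP^{(n)}_t(x,\cdot)$ on any $k$ coordinates is $\sP^{(k)}_t(x',\cdot)$, where $x'$ is the corresponding projection of $x$.
\item The diagonal of $M^2$ is absorbing for $\sP^{(2)}$.
\item $\sup_{x\in K}\sP^{(1)}_t(x,\{y:\rho(x,y)>r\})=o(t)$ as $t\downarrow0$, whenever $K$ is compact and $r>0$.
\end{enumerate}
Let $\psi^0=(\psi^0_{s,t})_{s\le t}$ be an associated stochastic flow of measurable mappings, defined on $(\Omega,\A,\PP)$. We use only three parts of its definition.
\begin{enumerate}[(SF~1)]
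\item The law of $(\psi^0_{s,t}(x_1),\dots,\psi^0_{s,t}(x_n))$ is $\sP^{(n)}_{t-s}(x,\cdot)$.
\item For fixed $s\le t\le u$ and $x$, a.s.\ $\psi^0_{s,u}(x)=\psi^0_{t,u}(\psi^0_{s,t}(x))$, the outer mapping being evaluated through a measurable presentation as in \cite{LR}.
\item Mappings that belong to consecutive time intervals are independent.
\end{enumerate}

A \emph{strong measurable continuous modification} of $\psi^0$ is a family $\psi_{s,t}(\omega,x)$, measurable in $(s,t,x,\omega)$, with two properties. First, $\psi_{s,t}(x)=\psi^0_{s,t}(x)$ a.s.\ for each $s\le t$ and $x$. Second, for every $\omega$ the trajectories $t\mapsto\psi_{s,t}(x)$ are continuous, $\psi_{s,s}(x)=x$, and
\begin{equation}\label{eq:flow}
\psi_{s,u}=\psi_{t,u}\circ\psi_{s,t}\qquad\text{for all }s\le t\le u.
\end{equation}

Such modifications are classical for stochastic differential equations with smooth coefficients \cite{Ku}. Riabov \cite{R18} obtained them for a class of coalescing flows on the line, and flows of kernels built from the Brownian web are treated in \cite{SSS}. Darling \cite{Da} achieved \eqref{eq:flow} in great generality but without measurability, while \cite{R25} constructs jointly measurable flows of kernels. The closest work is that of Raimond and Riabov \cite{RR}, who proved a general existence theorem \cite[Theorem~3.9]{RR} and a criterion for metric graphs \cite[Corollary~5.5]{RR}. We reprove both results, of which we know no other proof.

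The construction in \cite{RR} starts from countably many trajectories, called the skeleton. From each point $p\in\R\times M$ it selects a limit $\theta_p$ of skeleton trajectories. The path $\psi_p$ runs along $\theta_p$ and is restarted whenever it reaches a closed set that contains all points where such limits branch. Property \eqref{eq:flow} is then obtained by studying first branching times and comparing the restart sequences of different points, by induction on their length.

Our approach is to treat $\theta$ like a vector field: $\theta_p$ only says how a path at $p$ has to move for a short time. Two continuous paths that obey these instructions can never separate. It therefore suffices to check that each single path $\psi_p$ obeys them, and this is nearly immediate. Branching times and the comparison of restart sequences disappear, and the number of restarts need not be finite.

In Section~\ref{sec:det} we carry out this deterministic argument. In Section~\ref{sec:stoch} we deduce the main result, Theorem~\ref{thm:main}. The definitions of $\theta$ and $\psi$ are part of its statement and come from \cite{RR}, as does the Borel--Cantelli argument in Lemma~\ref{lem:stop}. No result of \cite{RR} is assumed. The only outside tools are textbook facts on Feller processes.

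In Section~\ref{sec:graph} we treat metric graphs. The route in \cite{RR} passes through density of the skeleton at all times, a global instantaneous coalescence property, and a covering argument for equicontinuity. We need only two local lemmas, which give compactness and coalescence together. The first uses trajectories as barriers, an idea that goes back to Arratia \cite{Ar} and is also used in \cite{RR}. The second is the pigeonhole estimate of Evans, Morris and Sen \cite{EMS}, with one integration in time replacing the iteration over stopping times. Section~\ref{sec:ex} discusses examples.

\section{Flows of integral curves}\label{sec:det}

Nothing in this section is random. We first prove the uniqueness lemma, and then apply it to the restarted paths.

\subsection{Integral curves}

A \emph{path from} $p=(s,x)\in\R\times M$ is a continuous function $f:[s,\infty)\to M$ with $f(s)=x$. For $t\ge s$ we write $\bar f(t)=(t,f(t))$, and we call the restriction $f^t=f|_{[t,\infty)}$ a \emph{tail} of $f$.

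\begin{definition}
A \emph{field} is a family $\theta=(\theta_p)_{p\in\R\times M}$ in which $\theta_p$ is a path from $p$. A path $f$ \emph{follows $\theta$ at time $t$} if $f=\theta_{\bar f(t)}$ on $[t,t+\delta]$ for some $\delta>0$. It is an \emph{integral curve} of $\theta$ if it follows $\theta$ at every time in its domain.
\end{definition}

We identify a field $\theta$ with the family of mappings $\theta_{s,t}(x)=\theta_{(s,x)}(t)$.

\begin{lemma}\label{lem:unique}
A field has at most one integral curve from each point. If it has an integral curve $\psi_p$ from every point $p$, then $\psi$ satisfies \eqref{eq:flow}.
\end{lemma}

\begin{proof}
Suppose that $f\ne g$ are integral curves from the same point, and let $t=\inf\{u:f(u)\ne g(u)\}$. By continuity $f(t)=g(t)$. So both paths equal $\theta_{\bar f(t)}$ on some interval $[t,t+\delta]$, which contradicts the definition of $t$.

The tail $\psi_p^t$ is an integral curve from $\bar\psi_p(t)$, so it equals $\psi_{\bar\psi_p(t)}$. This is \eqref{eq:flow}.
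\end{proof}

\subsection{Skeletons and bifurcation points}

Let $d$ be a metric for locally uniform convergence on $C=C([0,\infty),M)$. We identify a path $f$ that starts at time $s$ with the point $(s,f(s+\cdot))$ of the separable metric space $\R\times C$.

\begin{definition}[\cite{RR}]
A \emph{skeleton} is a sequence $\varphi$ of paths $\varphi_n$ from points $(s_n,x_n)$ such that
\begin{enumerate}[(Sk~1)]
\item $\varphi_m(t)=\varphi_n(t)$ implies $\varphi_m^t=\varphi_n^t$;
\item the points $(s_n,x_n)$ are dense in $\R\times M$;
\item every sequence of tails $\varphi_{n_k}^{t_k}$ whose starting points converge has a convergent subsequence.
\end{enumerate}
A path from $(s,x)$ is a \emph{limit path} if it is a limit of tails $\varphi_{n_k}^s$ with $s_{n_k}\le s$. The point $(s,x)$ is a \emph{bifurcation point} if for every $t>s$ there are two limit paths from $(s,x)$ that differ on $[s,t]$. A field $\theta$ \emph{preserves} $\varphi$ if $\theta_{\bar\varphi_n(t)}=\varphi_n^t$ whenever $t\ge s_n$.
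\end{definition}

Every tail of a limit path is again a limit path.

\subsection{Restarting on a closed set}\label{sec:restart}

Fix a skeleton $\varphi$, a field $\theta$ and a closed set $F\subset\R\times M$. For a path $f$ starting at time $s$, put
\[
T(f)=\inf\{t>s:\bar f(t)\in F\}\in[s,\infty].
\]
The \emph{restart points} $p_j$ of $p=(s,x)$, and their times $t_j$, are defined from $p_0=p$ and $t_0=s$ as follows. If $t_j<T(\theta_{p_j})<\infty$, set
\[
t_{j+1}=T(\theta_{p_j}),\qquad p_{j+1}=\bar\theta_{p_j}(t_{j+1}).
\]
Otherwise $p_j$ is the last restart point, and we set $t_{j+1}=\infty$. Let
\begin{equation}\label{eq:psi}
\psi_p=\theta_{p_j}\quad\text{on }[t_j,t_{j+1}).
\end{equation}
We consider two conditions, both imposed on all $p=(s,x)$.
\begin{enumerate}[(R~1)]
\item Either $p$ has finitely many restart points, or $t_j\to\infty$.
\item If $T(\theta_p)=s$, then for each $t>s$ the tail $\theta_p^t$ is a tail of some $\varphi_n$.
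\end{enumerate}
Under (R~1), formula \eqref{eq:psi} defines a path from $p$.

\begin{theorem}\label{thm:det}
Let $\theta$ be a field of limit paths that preserves $\varphi$, let $F$ contain all bifurcation points, and assume (R~1) and (R~2). Then $\psi_p$ is the integral curve of $\theta$ from $p$. Consequently $\psi$ satisfies \eqref{eq:flow} and preserves $\varphi$.
\end{theorem}

\begin{proof}
Let $t\in[t_j,t_{j+1})$. By \eqref{eq:psi} we have to show that $f=\theta_{p_j}$ follows $\theta$ at time $t$. This is a tautology for $t=t_j$, so let $t>t_j$.

If $T(f)=t_j$, then $f^t$ is a tail of the skeleton by (R~2), and hence $f^t=\theta_{\bar f(t)}$. If $T(f)>t_j$, then $t_j<t<T(f)$, so $\bar f(t)$ lies outside $F$ and is not a bifurcation point. The two limit paths $f^t$ and $\theta_{\bar f(t)}$ from this point therefore agree for a positive time.

The last assertion follows from Lemma~\ref{lem:unique}, because tails of the skeleton are integral curves.
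\end{proof}

\section{Strong measurable continuous modifications}\label{sec:stoch}

We now build a random field $\theta$ from $\psi^0$ and apply Theorem~\ref{thm:det} for each $\omega$.

\subsection{The random skeleton}

Let $(\A_t)$ be the completed right-continuous filtration generated by the mappings $\psi^0_{r,u}$, $r\le u\le t$. We use the following standard facts on Feller processes \cite[Ch.~4, Theorems~2.5 and~2.7, Proposition~2.9]{EK}.
\begin{enumerate}[(a)]
\item By (TF~3), for each $p=(s,x)$ the process $\psi^0_{s,\cdot}(x)$ has a version $Z_p$ that is a path from $p$.
\item By (SF~1)--(SF~3), a pair $(Z_p,Z_q)$ is, from the later of its starting times, a Markov process with transition function $\sP^{(2)}$. Being Feller and continuous, it is strong Markov for $(\A_t)$. In particular, by (TF~2), a.s.\ the two paths stay together once they meet.
\item The law $\PP_{x,y}$ on $C^2$ of the two-point motion $(X,Y)$ started at $(x,y)$ is weakly continuous in $(x,y)$.
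\end{enumerate}

Fix a dense sequence $(s_n,x_n)$ in $\R\times M$ and put $\varphi_n=Z_{(s_n,x_n)}$. Then (Sk~1) and (Sk~2) hold a.s. For the rest of this section we assume the compactness condition of \cite{RR}:
\begin{enumerate}[(TF~1)]\setcounter{enumi}{3}
\item Almost surely, $\varphi$ is a skeleton.
\end{enumerate}
We discard a null event so that $\varphi$ is always a skeleton. On any discarded event, all mappings $\theta_{s,t}$ and $\psi_{s,t}$ are defined to be the identity.

\subsection{The random field $\theta$}

For $k\in\N$ let
\[
g_k(x,y)=\PP_{x,y}[d(X,Y)\ge2^{-k}],\qquad
\varepsilon_k(x)=2^{-k}\wedge\inf\{\rho(x,y):g_k(x,y)>2^{-k}\}.
\]
Let $\ell$ be any measurable map that assigns to each relatively compact sequence of paths one of its limit points (Lemma~\ref{lem:select}). For $p=(s,x)$ define
\[
n_k(p)=\min\{n:s_n\le s,\ \rho(x,\varphi_n(s))<\varepsilon_k(x)\},\qquad
\theta_p=\ell\big((\varphi^s_{n_k(p)})_{k\in\N}\big).
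\]

\begin{lemma}\label{lem:theta}
These formulas define a field of limit paths that preserves $\varphi$, and $\theta_p(\omega)$ is measurable in $(p,\omega)$.
\end{lemma}

\begin{proof}
By (c), $g_k$ is upper semicontinuous. It vanishes on the diagonal, so $\varepsilon_k>0$. For $a\le2^{-k}$, the set $\{\varepsilon_k<a\}$ is a projection of the $\sigma$-compact set $\{\rho<a,\ g_k>2^{-k}\}$, so $\varepsilon_k$ is Borel.

Apply (Sk~3) to paths $\varphi_n$ with $s_n\le s$ and $(s_n,x_n)\to p$. Along a subsequence $\varphi_n(s)\to x$, so $n_k(p)$ exists. By (Sk~3) again, $\theta_p$ is defined and is a limit path from $p$. It is measurable because $n_k$ and $\ell$ are.

If $x=\varphi_n(s)$, then $n_k(p)\le n$ for all $k$. Hence $\varphi_{n_k(p)}(s)=x$ for large $k$, and (Sk~1) gives $\theta_p=\varphi_n^s$.
\end{proof}

\begin{lemma}\label{lem:stop}
Let $Z=Z_{(s,x)}$ and let $\sigma\ge s$ be a stopping time. Then $\theta_{\bar Z(\sigma)}=Z^\sigma$ a.s.\ on $\{\sigma<\infty\}$.
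\end{lemma}

\begin{proof}
Put $\nu_k=n_k(\bar Z(\sigma))$. The event $\{\sigma<\infty,\ \nu_k=n\}$ belongs to $\A_\sigma$. On it, $\sigma\ge s_n$ and $g_k(Z(\sigma),\varphi_n(\sigma))\le2^{-k}$. Apply (b) to $(Z,\varphi_n)$ at time $\sigma\vee s_n$ and sum over $n$ to get
\[
\PP\big[\sigma<\infty,\ d\big(Z(\sigma+\cdot),\varphi_{\nu_k}(\sigma+\cdot)\big)\ge2^{-k}\big]\le2^{-k}.
\]
By the Borel--Cantelli lemma, $\varphi^\sigma_{\nu_k}\to Z^\sigma$ a.s.\ on $\{\sigma<\infty\}$. Then $Z^\sigma$ is the only limit point that $\ell$ can select.
\end{proof}

\subsection{The existence theorem}

Fix a deterministic closed set $F\subset\R\times M$ and define $\psi$ from $\theta$ and $F$ as in Section~\ref{sec:restart}.

\begin{theorem}\label{thm:main}
Assume (TF~1)--(TF~4). Suppose that, almost surely, $F$ contains all bifurcation points of $\varphi$ and (R~1), (R~2) hold. Then $\psi$ is a strong measurable continuous modification of $\psi^0$.
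\end{theorem}

\begin{proof}
Discard a null event outside which the hypotheses hold. Theorem~\ref{thm:det} gives continuous trajectories and \eqref{eq:flow}.

The function $T$ is Borel, since it is the infimum over $m\in\N$ of the lower semicontinuous functions $\inf\{t\ge s+1/m:\bar f(t)\in F\}$. By Lemma~\ref{lem:theta} the restart points are therefore measurable in $(p,\omega)$, and $\psi$ is jointly measurable by \eqref{eq:psi}.

Finally, fix $p=(s,x)$ and let $Z=Z_p$. Define stopping times by $\tau_0=s$ and $\tau_{j+1}=\inf\{t>\tau_j:\bar Z(t)\in F\}$. By Lemma~\ref{lem:stop}, a.s.\ $\theta_{\bar Z(\tau_j)}=Z^{\tau_j}$ for all $j$ with $\tau_j<\infty$. On this event the successive restart points of $p$ are $p_j=\bar Z(\tau_j)$, and every piece in \eqref{eq:psi} is a piece of $Z$. Thus $\psi_p=Z$ a.s.
\end{proof}

\begin{remark}
Theorems~\ref{thm:det} and~\ref{thm:main} contain Theorems~2.8 and~3.9 of \cite{RR}, with the same $\theta$ and $\psi$. By (Sk~3), the set $\mathcal K^{s,t}_x$ of \cite{RR} consists of the restrictions to $[s,t]$ of the limit paths from $(s,x)$, so the two definitions of a bifurcation point agree. Our restart points are the distinct points $(\sigma^s_x(k),z^s_x(k))$ with $\sigma^s_x(k)<\infty$. The hypothesis $k^s_x<\infty$ is the first alternative in (R~1), and the hypothesis on points with $k^s_x=0$ is (R~2). Our proof also shows that all sets $F$ that satisfy the hypotheses give the same $\psi$.
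\end{remark}

\section{Stochastic flows on metric graphs}\label{sec:graph}

In this section we assume (TF~1)--(TF~3) but not (TF~4). We derive all hypotheses of Theorem~\ref{thm:main} from one estimate on the two-point motion.

\subsection{Notation}

Let $M$ be a metric graph. Thus, apart from a countable set of vertices, $M$ is a disjoint union of open edges isometric to intervals, and each vertex together with its finitely many adjacent edges forms a neighbourhood of that vertex.

A closed ball $K=\overline B(y,3r)$ is a \emph{star} if it contains no vertex except possibly $y$, and consists of finitely many segments of length $3r$ that issue from $y$ and are otherwise disjoint. We call $B(y,r)$ its \emph{core}. All sufficiently small closed balls about a given point are stars. The estimate we need is the following.
\begin{enumerate}[(TF~1)]\setcounter{enumi}{4}
\item For every star $K$ there are $\beta,\gamma>0$ such that, for all $\varepsilon>0$ and $x,x'\in K$ with $\rho(x,x')\le\varepsilon$,
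\[
\PP_{x,x'}[\zeta\le\beta\varepsilon^2]\ge\gamma,\qquad\text{where }\zeta=\inf\{t:X_t=Y_t\text{ or }(X_t,Y_t)\notin K^2\}.
\]
\end{enumerate}
In \cite{RR} this is required of all ``simple compact sets'', a class that includes the stars.

\subsection{Two local lemmas}

\begin{lemma}\label{lem:barrier}
Let $K$ be a star. Almost surely, for every $s\in\R$ there is $\delta>0$ such that no $\varphi_n$ visits both the core of $K$ and $M\setminus K$ during $[s-\delta,s+\delta]$.
\end{lemma}

\begin{proof}
The set $K\setminus B(y,r)$ is a finite disjoint union of segments of length $2r$, which we call corridors. Start a one-point motion $X$ at the midpoint $z$ of a corridor, and let $\tau$ be the first time at which $\rho(X_\tau,z)=r$. Before $\tau$, the motion stays in the interior of that corridor. If $\tau\le t$, then $X_t$ is farther than $r/3$ from one of the points $z,X_\tau\in K$. By the strong Markov property and (TF~3), $\PP[\tau\le t]=o(t)$.

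Fix $L\in\N$. Consider the \emph{barriers} $Z_{(j/m,z)}$, where $|j|\le Lm$ and $z$ is a midpoint. The probability that some barrier reaches an end of its corridor within time $2/m$ is $O(m)\,o(1/m)\to0$. So a.s.\ there is an $m$ for which none does.

A path $\varphi_n$ that visits both the core and $M\setminus K$ during $[j/m,(j+2)/m]$ has to run through a corridor from one end to the other. On the way it meets the barrier, by the intermediate value theorem. By (b) it then stays with the barrier and cannot reach the other end. Hence there is no such path. The interiors of these time intervals cover $(-L,L)$, and $L$ is arbitrary.
\end{proof}

\begin{lemma}\label{lem:finite}
Assume (TF~5). For a star $K$ and $a<b$, the set
\[
\{\varphi_n(b):s_n\le a,\ \varphi_n([a,b])\subset K\}
\]
is a.s.\ finite.
\end{lemma}

\begin{proof}
Since $K$ is a finite union of segments, there is $c$ such that any $k\ge2$ points of $K$ include two at distance at most $c/k$. Put $h_k=2\beta c^2/k^2$. Fix a finite set $I\subset\{n:s_n\le a\}$ and let
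\[
N_t=\#\{\varphi_n(t):n\in I,\ \varphi_n([a,t])\subset K\},\qquad t\ge a.
\]
This process is adapted and non-increasing. On $\{N_t=k\}$, choose the first pair of counted paths whose positions are distinct and within $c/k$ of each other. The count drops if they meet or if one of them leaves $K$. So (TF~5) and the Markov property at time $t$ give
\[
\gamma\,\PP[N_t=k]\le\PP[N_t=k>N_{t+h_k}].
\]
By monotonicity, the times $t$ with $N_t=k>N_{t+h_k}$ form a set of diameter at most $h_k$. Integrating in $t$ and summing over $k>m\ge1$, we obtain
\[
(b-a)\,\PP[N_b>m]\le\int_a^b\PP[N_t>m]\,dt\le\frac1\gamma\sum_{k>m}h_k\le\frac{2\beta c^2}{\gamma m}.
\]
Let $I$ increase to $\{n:s_n\le a\}$, and then let $m\to\infty$.
\end{proof}

\subsection{Existence of a strong modification}

\begin{theorem}\label{thm:graph}
On a metric graph, assume (TF~1)--(TF~3) and (TF~5). Then (TF~4) holds, and $\theta$ is a strong measurable continuous modification of $\psi^0$.
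\end{theorem}

\begin{proof}
Choose countably many stars so that each point of $M$ lies in the cores of arbitrarily small ones. Work on an event of probability one on which (Sk~1) holds, as do both lemmas for these stars and all rational $a<b$.

Consider tails $\varphi_{n_k}^{t_k}$ whose starting points converge to $(s,x)$. Let $K$ be a chosen star with $x$ in its core. Lemma~\ref{lem:barrier} gives $\delta>0$ such that
\begin{equation}\label{eq:trap}
\varphi_{n_k}([t_k,s+\delta])\subset K\quad\text{for large }k.
\end{equation}
Given $t>s$, apply Lemma~\ref{lem:finite} with rationals $a,b$ such that $s<a<b<\min(t,s+\delta)$. Together with (Sk~1), it shows that
\begin{equation}\label{eq:fin}
\text{the tails }\varphi_{n_k}^t,\text{ for large }k,\text{ belong to a finite set.}
\end{equation}

Pass to a diagonal subsequence along which $\varphi_{n_k}^t$ is eventually independent of $k$, for every $t>s$. These eventual tails form a continuous function $f$ on $(s,\infty)$, and we set $f(s)=x$. Since $K$ can be arbitrarily small, \eqref{eq:trap} shows that $f$ is continuous at $s$ and that $\varphi_{n_k}^{t_k}\to f$. This proves (Sk~3), and so (TF~4).

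Taking $t_k=s$ in \eqref{eq:fin}, we see that if $f$ is any limit path from $(s,x)$ and $t>s$, then $f^t$ is a tail of the skeleton. So (R~2) holds. Now apply Theorem~\ref{thm:main} with $F=\R\times M$. For this choice the only restart point of $p$ is $p$ itself, so (R~1) holds and $\psi=\theta$.
\end{proof}

\begin{remark}
The instantaneous coalescence property in \cite[Theorem~5.4]{RR} says that a.s.\ $\{\varphi_n(t):s_n\le s\}$ is locally finite for all $s<t$. We did not need it, but it follows at once. By Lemma~\ref{lem:barrier}, those of these paths that lie in the core of $K$ at time $t$ stay in $K$ during a common interval $[a,b]\subset(s,t)$ with rational ends. By Lemma~\ref{lem:finite} they have finitely many positions at time $b$, and hence at time $t$.
\end{remark}

\section{Examples}\label{sec:ex}

The hypotheses of Theorem~\ref{thm:main} are checked for the Tanaka and Burdzy--Kaspi flows in \cite[Sections~6.2--6.4]{RR}, and we do not repeat this. The remaining example there, \cite[Theorem~6.1]{RR}, is the flow of Walsh Brownian motions that are independent until they meet, on a graph with its shortest path metric. For this flow (TF~5) has a short proof.

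Prolong the segments of a star $K$ to infinite rays. This does not affect the motions before they leave $K$, and it changes distances in $K$ by at most a bounded factor. By Brownian scaling, it suffices to show that two independent Walsh motions at distance at most $1$ meet by time $2$ with probability bounded away from zero.

Suppose first that both start at distance at least $2$ from the centre. Then they lie on the same ray. They meet by time $1$ if neither moves by as much as $2$ during $[0,1]$ and, at time $1$, each has been displaced by at least $1/2$ in the direction of the other. This event has a fixed probability $q>0$.

Otherwise both start within distance $3$ of the centre. Choose a ray with transmission parameter $w>0$. By the reflection principle, each motion is at time $1$ in the part $[2,3]$ of that ray with probability at least $q'=w\,\PP[5\le G\le6]$, where $G$ is standard normal. The first case then applies, so the motions meet by time $2$ with probability at least $(q')^2q$.

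\section{Appendix. Measurable choice of a limit point}

The following lemma is well known; see \cite{Co} and \cite[Lemma~7.1]{RR}.

\begin{lemma}\label{lem:select}
Let $(E,d)$ be a separable metric space. On the subspace of $E^{\N}$ formed by the relatively compact sequences, there is a Borel map $\ell$ that assigns to each sequence one of its limit points.
\end{lemma}

\begin{proof}
Let $(e_j)$ be dense in $E$, and let $(f_k)$ be relatively compact. Put $J_0=\N$. Let $j_m$ be the least $j$ for which $\{k\in J_{m-1}:d(f_k,e_j)<2^{-m}\}$ is infinite, and call this set $J_m$. Each $j_m$ is a Borel function of $(f_k)$. A subsequence $(f_{k_m})$ with $k_m\in J_m$ is Cauchy and lies in a compact set, so it converges. Its limit is $\lim_m e_{j_m}$, which we take as $\ell((f_k))$.
\end{proof}

\begin{thebibliography}{EMS}

\bibitem[Ar]{Ar} R.~Arratia, \emph{Coalescing Brownian motions on the line}, Ph.D. thesis, University of Wisconsin, Madison, 1979.

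\bibitem[Co]{Co} D.~L.~Cohn, Measurable choice of limit points and the existence of separable and measurable processes, \emph{Z. Wahrsch. Verw. Gebiete} 22 (1972), 161--165.

\bibitem[Da]{Da} R.~W.~R.~Darling, \emph{Constructing nonhomeomorphic stochastic flows}, Mem. Amer. Math. Soc., no.~376, 1987.

\bibitem[EK]{EK} S.~N.~Ethier and T.~G.~Kurtz, \emph{Markov processes: characterization and convergence}, Wiley, 1986.

\bibitem[EMS]{EMS} S.~N.~Evans, B.~Morris and A.~Sen, Coalescing systems of non-Brownian particles, \emph{Probab. Theory Related Fields} 156 (2013), 307--342; arXiv:0912.0017.

\bibitem[Ku]{Ku} H.~Kunita, \emph{Stochastic flows and stochastic differential equations}, Cambridge University Press, 1990.

\bibitem[LR]{LR} Y.~Le Jan and O.~Raimond, Flows, coalescence and noise, \emph{Ann. Probab.} 32 (2004), 1247--1315; corrected version arXiv:math/0203221v6.

\bibitem[RR]{RR} O.~Raimond and G.~Riabov, Strong measurable continuous modifications of stochastic flows, arXiv:2310.16455 (2023); published in \emph{Ukra\"{\i}n. Mat. Zh.} Statement numbers refer to the arXiv version.

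\bibitem[R18]{R18} G.~V.~Riabov, Random dynamical systems generated by coalescing stochastic flows on $\R$, \emph{Stoch. Dyn.} 18 (2018); arXiv:1705.00059.

\bibitem[R25]{R25} G.~Riabov, Constructing stochastic flows of kernels, \emph{Theory Stoch. Process.} 29(45) (2025), no.~1, 90--117.

\bibitem[SSS]{SSS} E.~Schertzer, R.~Sun and J.~M.~Swart, \emph{Stochastic flows in the Brownian web and net}, Mem. Amer. Math. Soc. 227 (2014), no.~1065.

\end{thebibliography}

\end{document}
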